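\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Ev}{\mathcal E}
\newcommand{\Nc}{\mathcal N}
\DeclareMathOperator{\arccosh}{arccosh}
\allowdisplaybreaks

\title{\bf Learning an Unknown Null Distribution\\ in the Presence of Covariates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the two-groups model with covariates when the null distribution is completely unknown. Each test statistic is an effect plus noise, and the covariate changes the probability that the effect is nonzero. We show that the covariate determines the null unless the effects follow a geometric sum, which light-tailed effects never do. No sparsity, symmetry, link function or control sample is needed. We propose a minimum distance estimator of the null and, for bounded effects, show that it adaptively attains the minimax rate, including the constant in the exponent. The rate is $n^{-1/2}$ for ordinary smooth noise, an explicit power of $n$ when the characteristic function of the noise decays exponentially, and $(2+\sqrt3)^{-(1+o(1))\log n/\log\log n}$ under Gaussian decay. For every null it is faster than any power of $1/\log n$. In contrast, without covariates a nonparametric null is not identifiable, and even a Gaussian null has logarithmic minimax rates. With a covariate, we estimate a Gaussian null at rate $n^{-1/2}$ for every effect distribution. We also give consequences for multiple testing.
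\end{abstract}

\section{Introduction}\label{sec:intro}

Let $(X_1,Y_1),\dots,(X_n,Y_n)$ be i.i.d.\ pairs in $\R^p\times\R$ drawn from
\begin{equation}\label{eq:two}
Y\mid X=x\ \sim\ \pi^*(x)F_1+(1-\pi^*(x))F_0,\qquad X\sim m .
\end{equation}
Here $Y$ is a test statistic, $X$ is a covariate, $F_0$ is the \emph{null} distribution and $F_1$ is the \emph{signal} distribution. Following Scott et al.~\cite{Scott}, Deb, Saha, Guntuboyina and Sen~\cite{Deb} developed identifiability theory and likelihood methods for this model. Their main example has $F_0=N(0,1)$ and $F_1=F_0*G$, where $G$ is an unknown distribution of effect sizes, taken to be compactly supported in their risk bounds.

That theory assumes that $F_0$ is known. Efron~\cite{Efron04,Efron07} showed that this assumption often fails, and that a small error in $F_0$ can change the list of discoveries substantially.

\begin{example}[Neural synchrony]
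In the neuroscience data of \cite{Scott,Deb}, the null is taken to be $N(0.61,0.66)$ rather than $N(0,1)$. It is fitted to the $Y_i$ alone and then treated as known. The covariates, such as the distance between two neurons, play no part in this step.
\end{example}

\begin{example}[Correlated statistics]\label{ex:cor}
When the statistics share latent factors, the null statistics in one experiment follow a distribution that depends on the realized factors and on the loadings \cite{Efron07}. This distribution need not be Gaussian, symmetric or unimodal.
\end{example}

We therefore ask whether the covariates can reveal the null. We keep the additive structure of \cite{Scott,Deb} and drop all assumptions on $F_0$:
\begin{equation}\label{mdl}
Y_i=\theta_i+\varepsilon_i,\qquad \theta_i\mid X_i=x\ \sim\ (1-\pi^*(x))\delta_0+\pi^*(x)G,\qquad \varepsilon_i\sim F_0 .
\end{equation}
The assumptions are as follows.
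\begin{enumerate}
\item The pairs $(X_i,\theta_i)$ are i.i.d. The $\varepsilon_i$ are i.i.d.\ and independent of these pairs. (Dependent noise is treated in Remark~\ref{rem:dep}.)
\item All three of $F_0$, $G$ and $\pi^*$ are unknown, and $G(\{0\})=0$.
\item We are given a set $A$, with $0<m(A)<1$, on which signals are more frequent:
\[
a:=\E[\pi^*(X)\mid X\notin A]\ <\ b:=\E[\pi^*(X)\mid X\in A].
\]
The numbers $a$, $b$ and $\Delta:=b-a$ are unknown.
\end{enumerate}
Both groups may contain many signals, so neither is a control sample. Without the covariate nothing can be learned, since the marginal law of $Y$ could itself be the null.

The covariate helps for the following reason. Suppose that a candidate null still contains a fraction $s$ of signals. To explain the observations in $A$, one must add further independent effects to it. Some observations then receive two effects, and such observations are absent from the data. Estimating $F_0$ thus amounts to detecting double effects. If $G$ lives on $[-M,M]$, this is a problem of extrapolation from $[-M,M]$ to the point $2M$.

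\subsection{Our contributions}

\noindent{\bf Identifiability:} We give a necessary and sufficient condition for the null to be the extreme point of the set of candidates compatible with the two groups (Theorem~\ref{thm:id}). In particular, $(F_0,G,\pi^*)$ is identifiable among all models whose effects have a finite moment generating function.

\smallskip
\noindent{\bf Estimation:} We construct an estimator $\hat F_0$ whose only inputs are the set $A$ and a confidence level. It is found by bisection over convex programs. It obeys a finite sample bound valid for every $F_0$ and $G$ (Theorem~\ref{thm:master}).

\smallskip
\noindent{\bf Minimax rates:} This is our main result (Theorems~\ref{thm:upper} and~\ref{thm:lower}). Suppose that the effects are bounded and that the characteristic function of $F_0$ is at least a multiple of $e^{-|\tau t|^\gamma}$ in modulus. With $N=n\Delta^2$, the minimax rate for $F_0$ in the Kolmogorov distance is
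\begin{equation}\label{eq:rates}
r_\gamma(N)=\begin{cases}
N^{-1/2}, & 0<\gamma<1,\\[2pt]
N^{-\omega/2+o(1)}, & \gamma=1,\\[2pt]
(2+\sqrt3)^{-(\kappa_\gamma+o(1))\log N/\log\log N}, & 1<\gamma\le\infty .
\end{cases}
\end{equation}
Here $\kappa_\gamma=\gamma/(2\gamma-2)$, $\kappa_\infty=1/2$, and $\omega\in(0,1)$ is given in \eqref{eq:omega}. The case $\gamma=\infty$ covers every distribution on $\R$. The estimator $\hat F_0$ attains all these rates without knowing $\gamma$, $\tau$, $\Delta$ or the bound on the effects.

\smallskip
\noindent{\bf The Gaussian empirical null:} If $F_0=N(\mu,\sigma^2)$, then $(\mu,\sigma^2)$ can be estimated at rate $N^{-1/2}$ with no tail or smoothness condition on $G$ (Theorem~\ref{thm:gauss}).

\smallskip
\noindent{\bf Multiple testing:} In Section~\ref{sec:test} we use $\hat F_0$ to mimic the Benjamini--Hochberg procedure that knows the null, and to estimate local false discovery rates.

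\smallskip
All proofs are in the appendix.

\subsection{Literature review}

Most theory for the empirical null concerns a Gaussian $F_0$ and no covariates. When the proportion of signals is fixed, the minimax rates for $(\mu,\sigma^2)$ are logarithmic; see Cai and Jin~\cite{CaiJin}, Kotekal and Gao~\cite{KG} and, for bounded means, Kotekal~\cite{Kotekal}. Roquain and Verzelen~\cite{RV} allow arbitrary alternatives and show that the oracle Benjamini--Hochberg procedure can be mimicked only up to about $n/\log n$ signals. Recent work on nonparametric nulls relies on symmetry \cite{Xiang} or on shifting and tail reconstruction \cite{Kim}. Lin and Tokdar~\cite{LT} use covariates together with a Gaussian null fitted in a preliminary step. Our parameter classes differ from those in these papers. We need an informative covariate, and our uniform statements require that the effects do not shrink to zero.

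Model \eqref{eq:two} with both components unknown has been studied in econometrics. Henry, Kitamura and Salani\'e~\cite{HKS} showed that the components lie on an identified line of signed measures, and we start from this observation. Hohmann and Holzmann~\cite{HH} and Jochmans, Henry and Salani\'e~\cite{JHS} locate the components on the line by assuming that one dominates the other in the tails, of the distributions or of their characteristic functions. Their estimators converge more slowly than $n^{-1/2}$. The tail condition that would locate $F_0$ fails in \eqref{mdl} for Laplace or Student noise with bounded effects.

The closest identifiability result is that of Gassiat, Le~Corff and Leh\'ericy~\cite{GLL} on multivariate deconvolution with unknown noise. Applied to $(1\{X\in A\},Y)$, their Theorem~1 identifies $F_0$ up to translation when the effects have tails lighter than Gaussian. Like Meister~\cite{Meister}, they estimate the signal density from low frequencies, and they obtain logarithmic rates. The geometric sum criterion, the estimator and the rates \eqref{eq:rates} are, to our knowledge, new.

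We borrow several tools. Choosing the most conservative parameter that fits the data follows Genovese and Wasserman~\cite{GW} and Patra and Sen~\cite{PS}, who did so for the signal proportion with $F_0$ known. Chebyshev polynomials and moment matching are standard in functional estimation \cite{WY} and in stable extrapolation \cite{DT}. The conformal map used for $\gamma=1$ is classical; see \cite{HT}.

\section{Identifiability in model~\eqref{mdl}}\label{sec:id}

We identify a finite signed measure $\mu$ with its distribution function. We write $\|\mu\|_\infty$ for the supremum norm of that function and $\varphi_\mu(t)=\int e^{ity}d\mu(y)$. For $s\in\R$ let
\[
H_s:=(1-s)\delta_0+sG .
\]
The laws of $Y$ given $X\notin A$ and given $X\in A$ are $P_0=F_0*H_a$ and $P_1=F_0*H_b$. Moving from $P_0$ away from $P_1$ removes signals:
\begin{equation}\label{eq:line}
Q_\lambda:=(1+\lambda)P_0-\lambda P_1=F_0*H_{a-\lambda\Delta},\qquad\lambda\ge0 .
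\end{equation}
Thus $F_0=Q_{\lambda^*}$ with $\lambda^*:=a/\Delta$, and the problem is to find $\lambda^*$. The null is also a convolution factor of $P_1$. So $\lambda^*$ belongs to
\[
\Lambda:=\{\lambda\ge0:\ P_1=Q_\lambda*K\text{ for some probability measure }K\},
\]
a set that is determined by the law of the data.

\begin{defn}[Geometric sum]
A distribution $H$ is a \emph{geometric sum} if it is the law of $\zeta_1+\dots+\zeta_I$, where the $\zeta_j$ are i.i.d.\ from some $K$ and $I$ is independent of them, with $\P(I=j)=(1-w)w^{j-1}$ for $j\ge1$ and some $w\in(0,1)$. Equivalently,
\begin{equation}\label{eq:geo}
H=K*\{(1-w)\delta_0+wH\}.
\end{equation}
\end{defn}

The exponential and Laplace distributions are geometric sums; see \cite{KMM}. To cancel $F_0$ from a convolution we use the following condition.
\begin{itemize}
\item[(C)] Either $\varphi_{F_0}$ vanishes on no interval, or $G$ has a finite moment generating function near the origin.
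\end{itemize}

\begin{theorem}\label{thm:id}
In model \eqref{mdl}, $\Lambda=[\lambda_0,\infty)$ for some $\lambda_0\le\lambda^*$. Moreover:
\begin{enumerate}
\item[(a)] If {\rm(C)} holds and $H_b$ is not a geometric sum, then $\lambda_0=\lambda^*$. Among models with these two properties, the law of $(X,Y)$ determines $F_0$, $G$ and, $m$-almost everywhere, $\pi^*$.
\item[(b)] If $H_b$ is a geometric sum and $a>0$, then $\lambda_0<\lambda^*$, and a model with a different null has the same $(P_0,P_1)$.
\item[(c)] If $G$ has a finite moment generating function on $\R$, then {\rm(a)} applies for every $F_0$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (c) covers bounded effects and finite Gaussian mixtures, and hence the effect distributions in the risk bounds and simulations of \cite{Deb}. A binary covariate suffices.
\end{remark}

\section{Minimum distance estimation}\label{sec:est}

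\subsection{The estimator}

We measure fit in the kernel norm \cite{Gretton}
\[
\|\mu\|^2:=\iint e^{-|y-y'|}\,d\mu(y)\,d\mu(y')=\int\frac{|\varphi_\mu(t)|^2}{\pi(1+t^2)}\,dt .
\]
It satisfies $\|\mu*K\|\le\|\mu\|$ for every probability measure $K$.

Let $\hat P_0,\hat P_1$ be the empirical distributions of the $Y_i$ in the two groups, let $n_0,n_1$ be the group sizes, and put $\hat Q_\lambda=(1+\lambda)\hat P_0-\lambda\hat P_1$. For a level $\alpha\in(0,1)$ define
\[
\hat D(\lambda):=\frac{\inf_K\|\hat P_1-\hat Q_\lambda*K\|}{1+\lambda},\qquad
\epsilon_n:=\frac{\sqrt n\,\big(\sqrt2+\sqrt{\log(5/\alpha)}\big)}{\min(n_0,n_1)},
\]
where the infimum is over all probability measures on $\R$. Our estimator is
\begin{equation}\label{eq:est}
\hat\lambda:=\inf\{\lambda\ge0:\hat D(\lambda)\le2\epsilon_n\},\qquad \hat F_0:=\hat Q_{\hat\lambda}.
\end{equation}
If a proper distribution function is wanted, one can take the running maximum of $\hat F_0$ and truncate it to $[0,1]$. This does not increase the Kolmogorov error.

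Let $D(\lambda)$ be defined like $\hat D(\lambda)$ with $P_0,P_1$ in place of $\hat P_0,\hat P_1$. By \eqref{eq:line}, the fraction of signals left in $Q_{\hat\lambda}$ is $\hat s:=a-\hat\lambda\Delta$.

\begin{lemma}\label{lem:est}
The function $\hat D$ is nonincreasing. There is an event $\Ev$ with $\P(\Ev)\ge1-\alpha$ on which
\[
\hat\lambda\le\lambda_0,\qquad \hat\lambda\ge\lambda\ \text{ whenever }D(\lambda)>4\epsilon_n,\qquad
\|\hat F_0-F_0\|_\infty\le\hat s+12\epsilon_n/\Delta .
\]
If $\alpha=1/n$, then $\|\hat F_0-Q_{\lambda_0}\|_\infty\to0$ in probability.
\end{lemma}

Evaluating $\hat D(\lambda)$ is a convex quadratic problem in $K$. So, although the criterion is not jointly convex in $(\lambda,K)$, bisection finds the global solution of \eqref{eq:est}. The estimator is consistent whenever Theorem~\ref{thm:id}(a) applies. In every case $\hat s\ge0$ on $\Ev$, so it errs on the side of leaving signals in the null.

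\subsection{A finite sample bound}

Call $\psi$ a \emph{test function} if $\psi\ge0$, $\psi(0)=0$ and $\psi(\theta)=\int e^{it\theta}g(t)\,dt$ for an integrable $g$ with
\[
\|\psi\|_{F_0}^2:=\pi\int\frac{|g(t)|^2(1+t^2)}{|\varphi_{F_0}(t)|^2}\,dt<\infty\qquad(0/0:=0).
\]
Let $\psi_j:=\int\psi\,dG^{*j}$ be the mean of $\psi$ at a sum of $j$ independent effects.

\begin{theorem}\label{thm:master}
Let $F_0$, $G$ and $\pi^*$ in \eqref{mdl} be arbitrary. On $\Ev$, the following holds for every test function $\psi$ with $\psi_2>0$. Put $\rho:=\psi_1+12\|\psi\|_{F_0}\epsilon_n/\Delta$. If $9\rho\psi_3\le\psi_2^2$, then
\[
0\le\hat s\le\frac{4\rho}{\psi_2}\qquad\text{and}\qquad\|\hat F_0-F_0\|_\infty\le\frac{4\rho}{\psi_2}+\frac{12\epsilon_n}{\Delta}.
\]
\end{theorem}

A good test function is small at single effects, large at double effects, and smooth enough to be seen through the noise. It appears only in the analysis, which is why the estimator adapts.

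\subsection{Bounded effects}

For $0<\gamma\le\infty$ and $\tau,c_0>0$ let
\[
\Nc(\gamma,\tau,c_0):=\{F:\ |\varphi_F(t)|\ge c_0e^{-|\tau t|^\gamma}\text{ for all }t\}.
\]
For $\gamma=\infty$ the condition means that $|\varphi_F(t)|\ge c_0$ for $|t|<1/\tau$. The Laplace and gamma laws belong to such classes with $\gamma<1$, the Student and logistic laws with $\gamma=1$, and the normal law with $\gamma=2$. Every distribution belongs to one with $\gamma=\infty$. For $M>0$ define
\begin{equation}\label{eq:omega}
V(\theta):=\int_M^\theta\frac{dx}{\sqrt{\cosh(\pi x/\tau)-\cosh(\pi M/\tau)}},\qquad\omega:=\frac{V(2M)}{V(\infty)} .
\end{equation}

\begin{theorem}\label{thm:upper}
Suppose that $F_0\in\Nc(\gamma,\tau,c_0)$ and $M:=\sup\{|\xi|:\xi\in\operatorname{supp}G\}<\infty$. Let $N:=n\Delta^2/\log(5/\alpha)\to\infty$. Then, with probability at least $1-\alpha-o(1)$,
\[
\max\big(\hat s,\ \|\hat F_0-F_0\|_\infty\big)\le C\,r_\gamma(N),
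\]
with $r_\gamma$ as in \eqref{eq:rates}. The constant $C$ and the $o(1)$ terms depend only on $\gamma,\tau,c_0,M,m(A)$ and on positive lower bounds for $G\{\xi:|\xi|\ge M-\eta\}$, $\eta>0$.
\end{theorem}

Thus an entirely unspecified null is estimated at the parametric rate whenever it happens to be ordinary smooth. The signal proportions enter only through $\Delta$, which may tend to zero.

\begin{remark}[Dependent noise]\label{rem:dep}
We prove $\P(\Ev)\ge1-\alpha$ for independent, non-identically distributed $\varepsilon_i$ whose average law is $F_0$. By conditioning on the noise, Theorem~\ref{thm:master} therefore holds for any joint distribution of $(\varepsilon_1,\dots,\varepsilon_n)$ that is independent of the pairs $(X_i,\theta_i)$. In that case $F_0$ is the empirical distribution of the $\varepsilon_i$, which is the realized null of Example~\ref{ex:cor}. Theorem~\ref{thm:upper} applies with $\gamma=\infty$ and $c_0=1/2$ whenever $90\%$ of the $\varepsilon_i$ fall in some interval of length $\tau$.
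\end{remark}

\section{Can the rates be improved?}\label{sec:lower}

Let $U$ be the uniform distribution on $[-M,M]$. Let $\mathcal P$ consist of the models \eqref{mdl} with $m(A)=1/2$, $b-a=\Delta$, $F_0\in\Nc(\gamma,\tau,c_0)$, and $G\ge U/2$ supported on $[-M,M]$. Define the minimax error
\[
\mathcal R_n:=\inf\Big\{r:\ \text{some estimator }\tilde F\text{ has }\ \sup_{\mathcal P}\P\big(\|\tilde F-F_0\|_\infty>r\big)\le1/4\Big\}.
\]

\begin{theorem}\label{thm:lower}
Fix $\gamma,\tau,M$, and let $c_0$ be sufficiently small, depending on $\gamma$. Let $\Delta=\Delta_n\le1/4$ and $N:=n\Delta^2\to\infty$. Then
\[
\begin{array}{ll}
\mathcal R_n\asymp N^{-1/2} & \text{if }\gamma<1,\\[4pt]
\log(1/\mathcal R_n)\sim\dfrac\omega2\log N & \text{if }\gamma=1,\\[8pt]
\log(1/\mathcal R_n)\sim\kappa_\gamma\log(2+\sqrt3)\,\dfrac{\log N}{\log\log N}\qquad & \text{if }1<\gamma\le\infty .
\end{array}
\]
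For $\gamma=2$, $\tau^2\ge1/2$ and fixed $\Delta$, the lower bound already holds for a pair of models, one of which has $F_0=N(0,1)$.
\end{theorem}

\begin{remark}
The proof also shows that $\mathcal R_n$ stays away from zero if $n\Delta^2$ is bounded. So the null can be learned exactly when the covariate is strong enough for the two groups to be told apart.
\end{remark}

\section{The Gaussian empirical null}\label{sec:gauss}

Suppose now that $F_0=\Phi_{\vartheta^*}$, where $\Phi_\vartheta=N(\mu,\sigma^2)$ and $\vartheta=(\mu,\sigma^2)$ ranges over a compact set $\Theta\subset\R\times(0,\infty)$. This is the model used for the neuroscience data in \cite{Scott,Deb}. Let
\[
\hat\Theta:=\{\vartheta\in\Theta:\ \|\hat Q_\lambda-\Phi_\vartheta\|\le(1+2\lambda)\epsilon_n\text{ for some }\lambda\ge0\}.
\]

\begin{theorem}\label{thm:gauss}
Let $\bar a<1$, and let $\mathcal K$ be a weakly compact set of distributions with $\delta_0\notin\mathcal K$. There is a constant $C=C(\Theta,\mathcal K,\bar a)$ such that, if $G\in\mathcal K$ and $a\le\bar a$, then on $\Ev$
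\[
\vartheta^*\in\hat\Theta\qquad\text{and}\qquad\sup_{\vartheta\in\hat\Theta}|\vartheta-\vartheta^*|\le C\epsilon_n/\Delta .
\]
\end{theorem}

One may take $\mathcal K=\{G\}$. So $\hat\Theta$ is a confidence set of diameter $O_P(n^{-1/2})$ for every effect distribution, even when most hypotheses are non-null.

\section{Multiple testing with an unknown null}\label{sec:test}

Let $\mathrm{Rej}(y):=\#\{i:Y_i\ge y\}$ and
\[
\hat p(y):=\hat F_0[y,\infty)+(8+12\hat\lambda)\epsilon_n .
\]
Given $q\in(0,1)$, let $\hat y$ be the smallest observed value with $n\hat p(\hat y)\le q\,\mathrm{Rej}(\hat y)$, and reject all $i$ with $Y_i\ge\hat y$. If there is no such value, reject nothing. With $F_0[y,\infty)$ in place of $\hat p(y)$, this is the oracle Benjamini--Hochberg procedure \cite{BH}.

\begin{corollary}\label{cor:bh}
On $\Ev$, the false discovery proportion is at most $q$, for every $F_0$ and $G$. If, on $\Ev$, the oracle procedure at level $q'<q$ makes at least
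\[
\frac{n}{q-q'}\big(\|\hat F_0-F_0\|_\infty+12\epsilon_n/\Delta\big)
\]
rejections, then our procedure makes all of them.
\end{corollary}

Under Theorem~\ref{thm:upper} the required number of rejections is $O(n\,r_\gamma(N))$. Our last result concerns the local false discovery rate $\mathrm{lFDR}(x,y):=\P(\theta=0\mid X=x,Y=y)$, which is the main target of \cite{Deb}.

\begin{corollary}\label{cor:lfdr}
There is a single estimator $\widehat{\mathrm{lFDR}}$ such that, in every model \eqref{mdl} with compactly supported $G$,
\[
\E\big|\widehat{\mathrm{lFDR}}(X,Y)-\mathrm{lFDR}(X,Y)\big|\to0,
\]
where $(X,Y)$ is a new observation.
\end{corollary}

\begin{remark}[Limitations]
Our results use the assumption, shared with \cite{Scott,Deb}, that $F_0$ and $G$ do not vary with the covariate. We have determined minimax rates only for bounded effects and, when $\gamma\ge1$, only up to the $o(1)$ terms in \eqref{eq:rates}. The numerical constants are conservative, and we have not studied the method by simulation.
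\end{remark}

\appendix
\section{Proofs of the main results}

\subsection{Two auxiliary lemmas}

\begin{lemma}\label{lem:aux}
Let $P$ be a probability measure and $Q$ a finite signed measure of total mass one.
\begin{enumerate}
\item[(i)] For every probability measure $K$ and $c\ge0$ there is a probability measure $K'$ with
\[
\|P-\{(1+c)Q-cP\}*K'\|\le(1+c)\|P-Q*K\| .
\]
\item[(ii)] If $K_j$ are probability measures with $\|P-Q*K_j\|\to0$, then $(K_j)$ is tight, and every weak limit point $K$ satisfies $P=Q*K$.
\item[(iii)] Under {\rm(C)}, if $H$ is a probability measure and $F_0*H=F_0*H_b$, then $H=H_b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The probability measure $\Gamma=\frac1{1+c}\sum_{j\ge0}(\frac c{1+c})^jK^{*j}$ satisfies $\Gamma*\{(1+c)\delta_0-cK\}=\delta_0$. With $K'=K*\Gamma$ it follows that
\[
P-\{(1+c)Q-cP\}*K'=(1+c)(P-Q*K)*\Gamma .
\]

(ii) Near the origin $|\varphi_Q|\ge1/2$, so $\varphi_{K_j}\to\varphi_P/\varphi_Q$ in $L^2$ there. This limit is continuous and equals $1$ at $0$. Tightness now follows from the inequality $K_j\{|y|>2/t\}\le t^{-1}\int_{-t}^t(1-\varphi_{K_j})$. Along a weakly convergent subsequence, dominated convergence gives $\|P-Q*K\|=0$.

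(iii) We have $\varphi_H=\varphi_{H_b}$ wherever $\varphi_{F_0}\ne0$. If this set is dense, we are done. In any case it contains a neighbourhood of $0$. So under the second alternative in (C), $H$ has the same moments as $H_b$, and these moments determine the distribution.
\end{proof}

\begin{lemma}\label{lem:map}
Given $\tau,M>0$, there are $\ell_\infty>0$ and a conformal map $J$ from the strip $\{|\operatorname{Im}z|<\tau\}$ onto the open ellipse with foci $\pm1$ and major semi-axis $\cosh\ell_\infty$, with the following properties. The map $J$ is odd, it is real and increasing on $\R$, and
\[
\arccosh J(\theta)=\ell_\infty V(\theta)/V(\infty)\qquad\text{for }\theta\ge M .
\]
\end{lemma}

\begin{proof}
The map $\zeta=\cosh(\pi z/\tau)$ takes the half-strip $\{\operatorname{Re}z>0,\ 0<\operatorname{Im}z<\tau\}$ onto the upper half-plane. In this variable, with $\zeta_M=\cosh(\pi M/\tau)$,
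\[
V=\frac\tau\pi\int_{\zeta_M}^{\zeta}\{(x^2-1)(x-\zeta_M)\}^{-1/2}dx .
\]
This is a Schwarz--Christoffel integral. So $V$ maps the half-strip onto a rectangle $(0,V(\infty))\times(0,h)$, sending $M,\infty,i\tau,0$ to $0,\ V(\infty),\ V(\infty)+ih,\ ih$. Put $J=\cosh(\pi V/(2h))$ and $\ell_\infty=\pi V(\infty)/(2h)$. Then $J$ maps the half-strip onto the first quadrant of the ellipse, taking each coordinate axis into itself. Reflect in both axes.
\end{proof}

Below, $\ell(\theta)$ denotes $\arccosh J(\theta)$ when $\gamma=1$, and $\arccosh(\theta/M)$ when $\gamma>1$. We write $\ell_j=\ell(jM)$. Thus $\ell_2=\omega\ell_\infty$ in the first case and $\ell_2=\log(2+\sqrt3)$ in the second. In both cases $\ell$ is increasing and strictly concave on $[M,\infty)$, with $\ell_1=0$. Hence
\begin{equation}\label{eq:conc}
\ell_j<(j-1)\ell_2\qquad\text{for }j\ge3 .
\end{equation}
The Chebyshev polynomial $T_k$ satisfies $T_k(\cosh z)=\cosh(kz)$.

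\subsection{Proof of Theorem~\ref{thm:id}}

For $\lambda'>\lambda$ we have $Q_{\lambda'}=(1+c)Q_\lambda-cP_1$, where $1+c=(1+\lambda')/(1+\lambda)$. By Lemma~\ref{lem:aux}(i), $D$ is nonincreasing. It is continuous because $(1+\lambda)D(\lambda)$ is Lipschitz. By Lemma~\ref{lem:aux}(ii), $\Lambda=\{D=0\}$. Since $\lambda^*\in\Lambda$, the first claim follows. Note also that $F_0*G\ne F_0$, because otherwise $\varphi_G=1$ near $0$ and $G=\delta_0$.

(a) Suppose that $\lambda_0<\lambda^*$, and put $s=a-\lambda_0\Delta\in(0,a]$. Then $F_0*H_b=F_0*H_s*K$ for some $K$, so $H_b=H_s*K$ by Lemma~\ref{lem:aux}(iii). Since $H_s=(1-w)\delta_0+wH_b$ with $w=s/b\in(0,1)$, this is \eqref{eq:geo}, a contradiction.

So $F_0=Q_{\lambda_0}$ is determined. Lemma~\ref{lem:aux}(iii) then determines $H_b$, and hence $G$. Finally, $\pi^*(x)$ is determined by the conditional law of $Y$, because $F_0*G\ne F_0$.

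(b) By \eqref{eq:geo}, $H_b=H_{wb}*K$. Let $s=\min(a,wb)>0$. Then $H_s=(1+c)H_{wb}-cH_b$ for some $c\ge0$, and Lemma~\ref{lem:aux}(i) gives $H_b=H_s*K'$. Hence $(a-s)/\Delta\in\Lambda$. Consider the model with null $F_0*H_s$ in which $\theta$ has law $K'$ on $A$ and law $\delta_0+\frac{a-s}{b-s}(K'-\delta_0)$ off $A$. It has the same $(P_0,P_1)$.

(c) Suppose that $H_b$ satisfies \eqref{eq:geo}. Taking moment generating functions gives $\int e^{ty}dK(y)\le1/w$ for all real $t$. So $K=\delta_0$, and then $H_b=\delta_0$. This contradicts $b>0$. \qed

\subsection{Proof of Lemma~\ref{lem:est}}

Monotonicity of $\hat D$ follows from Lemma~\ref{lem:aux}(i), exactly as for $D$. Put $\bar\pi=\E\pi^*(X)$, and let $\Ev$ be the event that
\begin{gather}
\|\hat P_j-P_j\|\le\epsilon_n,\qquad\|\hat P_j-P_j\|_\infty\le6\epsilon_n\qquad(j=0,1),\label{eq:ev1}\\
\sup_y\big|n^{-1}\#\{i:\theta_i=0,\ Y_i\ge y\}-(1-\bar\pi)F_0[y,\infty)\big|\le2\epsilon_n .\label{eq:ev2}
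\end{gather}
We show that each of these five inequalities fails with probability at most $\alpha/5$. We assume only that the $\varepsilon_i$ are independent with average law $F_0$.

Let $W_i=1\{X_i\in A\}$ and $B_i=1\{W_i=j\}(\delta_{Y_i}-P_j)$. Then $\sum_iB_i=n_j(\hat P_j-P_j)$ and $\sum_i\E B_i=0$. Any two probability measures are within $\sqrt2$ in the kernel norm. Hence $\E\|\sum_iB_i\|\le\sqrt{2n}$, and changing one observation changes $\|\sum_iB_i\|$ by at most $\sqrt2$. McDiarmid's inequality gives
\[
\P\Big(\Big\|\sum_iB_i\Big\|>\sqrt{2n}+t\Big)\le e^{-t^2/n},
\]
which handles the first inequality in \eqref{eq:ev1}.

Next let $\mathbb U(y)$ be the centred version of $\sum_i1\{W_i=j,Y_i\le y\}$. Symmetrization and Doob's maximal inequality give $\E\sup_y|\mathbb U(y)|\le4\sqrt n$. The distribution function of $\sum_iB_i$ is $\mathbb U(y)-\mathbb U(\infty)P_j(y)$. So $\|\sum_iB_i\|_\infty$ has mean at most $8\sqrt n$, and one observation changes it by at most $1$. By McDiarmid's inequality it exceeds $8\sqrt n+\sqrt{n\log(5/\alpha)/2}$ with probability at most $\alpha/5$. This handles the second inequality in \eqref{eq:ev1}. The same argument, with mean bound $4\sqrt n$, handles \eqref{eq:ev2}, since $\min(n_0,n_1)\le n/2$.

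On $\Ev$ we have $\|\hat Q_\lambda-Q_\lambda\|\le(1+2\lambda)\epsilon_n$, and so $|\hat D-D|\le2\epsilon_n$. Since $D(\lambda_0)=0$, we get $\hat\lambda\le\lambda_0$. If $D(\lambda)>4\epsilon_n$, then $\hat D>2\epsilon_n$ on $[0,\lambda]$, so $\hat\lambda\ge\lambda$. Also $0\le\hat s\le a$ and $1+2\hat\lambda\le(a+b)/\Delta\le2/\Delta$. Therefore
\[
\|\hat F_0-F_0\|_\infty\le\hat s\,\|F_0*G-F_0\|_\infty+6(1+2\hat\lambda)\epsilon_n\le\hat s+12\epsilon_n/\Delta .
\]
If $\alpha=1/n$, then $\epsilon_n\to0$ in probability. Since $D>0$ on $[0,\lambda_0)$, we get $\hat\lambda\to\lambda_0$ in probability, and the last claim follows. \qed

\subsection{Proof of Theorem~\ref{thm:master}}

Put $r=2\rho/\psi_2$ and $s=r/(1+r)$. By Lemma~\ref{lem:est} it suffices to show that $\hat s\le2s$. If $s>a$ or $s>b/2$, this holds because $\hat s\le a<b$. So assume that $s\le\min(a,b/2)$. Then $r\le1$ and $b\le2(b-s)$. Let $\lambda=(a-s)/\Delta\ge0$, so that $1+\lambda=(b-s)/\Delta$. We show that $D(\lambda)>4\epsilon_n$, which gives $\hat s\le s$.

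Fix a probability measure $K$ and put $R=H_b-H_s*K$. Then $P_1-Q_\lambda*K=F_0*R$. Consider the signed measure
\[
S:=\delta_0-rG+r^2G^{*2}.
\]
Since $H_s=(1-s)(\delta_0+rG)$, we have $S*H_s=(1-s)(\delta_0+r^3G^{*3})$, which is a positive measure. On the other hand,
\[
S*H_b=(1-b)\delta_0+\frac{b-s}{1-s}\,(G-rG^{*2})+br^2G^{*3}.
\]
Now use $\psi\ge0$, $\psi(0)=0$, $r\psi_2=2\rho>\psi_1$ and $2r^2\psi_3\le8\rho/9$. We obtain
\begin{align*}
\int\psi\,d(S*R)\le\int\psi\,d(S*H_b)&=\frac{b-s}{1-s}(\psi_1-r\psi_2)+br^2\psi_3\\
&\le(b-s)\Big(\psi_1-\frac{10}9\rho\Big)\le-\frac{40}3\,(1+\lambda)\|\psi\|_{F_0}\epsilon_n .
\end{align*}
By the Cauchy--Schwarz inequality and $|\varphi_S|\le3$,
\[
\Big|\int\psi\,d(S*R)\Big|=\Big|\int g\,\varphi_S\,\varphi_R\,dt\Big|\le3\|\psi\|_{F_0}\|F_0*R\| .
\]
Since $K$ was arbitrary, $D(\lambda)\ge40\epsilon_n/9>4\epsilon_n$. \qed

\subsection{Proof of Theorem~\ref{thm:upper}}

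With probability tending to one, $\min(n_0,n_1)\ge cn$, and then $\epsilon_n/\Delta\le CN^{-1/2}$. We work on the intersection of this event with $\Ev$ and apply Theorem~\ref{thm:master}. By the definition of $M$, for every $\eta\in(0,M)$,
\begin{equation}\label{eq:edge}
G^{*2}\{2M-2\eta\le|\xi|\le2M\}\ge\tfrac12\,G\{|\xi|\ge M-\eta\}^2>0 .
\end{equation}

\noindent{\bf The case $\gamma<1$.} Fix $\gamma'\in(\gamma,1)$. Convolve the uniform laws on $[-cj^{-1/\gamma'},cj^{-1/\gamma'}]$, $j\ge1$. For small $c$ the resulting density is supported on $[-M/2,M/2]$ and is positive near $0$. Its characteristic function is a product in which at least $\lfloor(c|t|/2)^{\gamma'}\rfloor$ factors have modulus at most $1/2$.

Let $\psi$ be the sum of the translates of this density by $\pm2M$. Then $\|\psi\|_{F_0}\le C$, $\psi_1=0$, $\psi_3\le C$, and $\psi_2$ is bounded below by \eqref{eq:edge}. So $\rho\le CN^{-1/2}$, and the claim follows.

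\smallskip
\noindent{\bf The case $\gamma\ge1$.} Let $L=\log N$ and fix a small $\eta>0$. For an odd $k\to\infty$ we shall construct a test function with
\begin{equation}\label{eq:want}
\psi_1\le1,\qquad\psi_2\ge c_\eta e^{2k(\ell_2-\eta)},\qquad\psi_3\le e^{2k\ell_3},\qquad\|\psi\|_{F_0}=o(\sqrt N).
\end{equation}
Then $\rho\le2$ eventually. By \eqref{eq:conc}, $9\rho\psi_3\le\psi_2^2$ for small $\eta$ and large $N$. Theorem~\ref{thm:master} then bounds both errors by
\begin{equation}\label{eq:err}
C_\eta e^{-2k(\ell_2-\eta)}+CN^{-1/2}.
\end{equation}

Suppose first that $1<\gamma\le\infty$. Take $2k\sim(1-\eta)\kappa_\gamma L/\log L$, put $\beta=(L/\log L)^{1/\gamma}/(2\tau)$ and $\nu=\beta/(2k+2)$, and define
\[
\psi(\theta)=T_k\Big(\frac{\sin\nu\theta}{\nu M}\Big)^2\Big(\frac{\sin\nu\theta}{\nu\theta}\Big)^2 .
\]
Since $k$ is odd, $\psi(0)=0$. The bounds on $\psi_1$ and $\psi_3$ follow from $|\sin x|\le|x|$. The bound on $\psi_2$ follows from \eqref{eq:edge} and $\nu\to0$. The Fourier transform of $\psi$ is supported on $[-\beta,\beta]$, where $|\varphi_{F_0}|\ge c_0e^{-L/\log L}$. Also $\|\psi\|_{L^2}\le(2/(\nu M))^{2k}\sqrt{\pi/\nu}$ and $\log(1/\nu)\sim(1-1/\gamma)\log L$. By Plancherel's theorem, $\|\psi\|_{F_0}\le N^{(1-\eta)/2+o(1)}$. This proves \eqref{eq:want}. Letting $\eta\downarrow0$ in \eqref{eq:err} gives the claim.

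Now let $\gamma=1$. Fix $\tau<\tau_2<\tau_1$. Take $J$, $\ell$ and $\ell_\infty$ from Lemma~\ref{lem:map} with $\tau_1$ in place of $\tau$. Let $2k\sim(1-\eta)L/(2\ell_\infty)$ and
\[
\psi(\theta)=T_k(J(\theta))^2e^{-\theta^2}.
\]
Again $\psi(0)=0$. The first three bounds in \eqref{eq:want} follow from \eqref{eq:edge} and the monotonicity of $J$. On the strip we have $|T_k(J)|\le e^{k\ell_\infty}$. Shifting the Fourier integral to $\operatorname{Im}z=\pm\tau_2$ therefore gives $|g(t)|\le Ce^{2k\ell_\infty-\tau_2|t|}$. Hence $\|\psi\|_{F_0}\le Ce^{2k\ell_\infty}=o(\sqrt N)$. In \eqref{eq:err}, let $\eta\downarrow0$ and then $\tau_1\downarrow\tau$. Since $\omega$ is continuous in $\tau$, the claim follows. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

The upper bounds follow from Theorem~\ref{thm:upper} with $\alpha=1/8$. For the lower bounds we construct two models in $\mathcal P$, with nulls $F_0$ and $F_0'$, whose one-observation laws have $\chi^2$ divergence at most $c/n$ for a small $c$. The laws of the two samples are then at total variation distance less than $1/2$, and so $\mathcal R_n\ge\|F_0-F_0'\|_\infty/2$.

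\smallskip
\noindent{\bf Step 1: the two models.} Let $F_*$ have characteristic function
\[
\varphi_*(t)=\begin{cases}e^{-|\tau t|^\gamma},&\gamma\le1,\\ \exp\{1-(1+\tau|t|/2)^\gamma\},&1<\gamma<\infty,\\ (1-\tau|t|/2)_+^2,&\gamma=\infty .\end{cases}
\]
These are characteristic functions by P\'olya's criterion, and $F_*\in\Nc(\gamma,\tau,2c_0)$ for small $c_0$. For $\gamma\ge1$ the density is
\[
f_*(y)=\frac1{\pi y^2}\int_0^\infty(1-\cos ty)\,\varphi_*''(t)\,dt .
\]
It is positive and continuous, and $y^2f_*(y)\to-\varphi_*'(0+)/\pi>0$ as $|y|\to\infty$. Thus $f_*(y)\asymp(1+y^2)^{-1}$.

Let $a=1/4$, $b=a+\Delta$, $G=U$ and $u=U-\delta_0$, so that $H_s=\delta_0+su$. Given $s\in(0,1/8]$ and a distribution $G'\ge U/2$ with a density on $[-M,M]$, put $v=G'-\delta_0$. The two models are
\[
\begin{array}{lccc}
&\text{null}&\text{effects}&\pi^*\text{ off }A,\text{ on }A\\
\text{first:}&F_0=F_**\{\delta_0+(a-s)v\}&U&a,\ b\\
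\text{second:}&F_0'=F_**H_a&G'&a-s,\ b-s .
\end{array}
\]
Both nulls have characteristic functions of modulus at least $\varphi_*/2$, so both models lie in $\mathcal P$. With $R:=u-H_s*v$, direct expansion gives
\begin{equation}\label{eq:diff}
P_0=P_0',\qquad P_1-P_1'=\Delta\,F_**R,\qquad F_0'-F_0=F_**(s\,H_a*v+aR).
\end{equation}

\noindent{\bf Step 2: the case $\gamma<1$.} Take $G'=U$, so that $R=-su^{*2}$ and $F_0'-F_0=sF_**u$. Then $P_1$ and $P_1'$ are mixtures of $F_*$, $F_**U$ and $F_**U^{*2}$. Their weights are bounded below and differ by at most $2\Delta s$. So their $\chi^2$ divergence is at most $C\Delta^2s^2$. Taking $s=c\min(1,N^{-1/2})$ gives $\mathcal R_n\ge c'\min(1,N^{-1/2})$. This argument is valid for every $\gamma$.

\smallskip
From now on $\gamma\ge1$. Define the norm
\[
[\mu]^2:=\int(1+y^2)(f_**\mu)^2(y)\,dy=\frac1{2\pi}\int\Big(|\varphi_*\varphi_\mu|^2+|(\varphi_*\varphi_\mu)'|^2\Big)dt .
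\]
Since $P_1\ge F_*/4$, the $\chi^2$ divergence is at most $C\Delta^2[R]^2$. Also $\|F_**R\|_\infty\le\sqrt\pi\,[R]$, and $F_**H_a*u\ne0$. So \eqref{eq:diff} gives $\mathcal R_n\ge cs$, provided that
\begin{equation}\label{eq:goal}
G'\to U\text{ in total variation},\qquad[R]=o(N^{-1/2}),\qquad[R]=o(s).
\end{equation}

\noindent{\bf Step 3: the choice of $G'$.} The equation $R=0$ is solved by $v=\sum_{j\ge1}(-s)^{j-1}u^{*j}$, which is not supported on $[-M,M]$. We truncate this series and move its terms onto $[-M,M]$ by matching moments.

Let $J(\theta)=\theta/M$ if $\gamma>1$, and let $J$ be the map of Lemma~\ref{lem:map} if $\gamma=1$. Let $k\to\infty$ and $d\ge2$ be integers to be chosen. With $\mathsf P_l$ the Legendre polynomials, define on $[-M,M]$
\[
q_j(\theta)=J'(\theta)\sum_{l=0}^k\big(l+\tfrac12\big)\Big(\int\mathsf P_l(J)\,du^{*j}\Big)\mathsf P_l(J(\theta)).
\]
By orthogonality, $q_j(\theta)d\theta$ and $u^{*j}$ give the same integral to every polynomial in $J$ of degree at most $k$. In particular $\int q_j=0$.

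The measure $u^{*j}$ lives on $[-jM,jM]$ and has total variation at most $2^j$. Laplace's integral formula gives $|\mathsf P_l(x)|\le\exp\{l\arccosh\max(1,|x|)\}$. Hence $|q_j|\le Ck^22^je^{k\ell_j}$. Choose
\[
s=k^{-3}e^{-k\ell_2},\qquad G'=U+\sum_{j=2}^d(-s)^{j-1}q_j .
\]
By \eqref{eq:conc}, $\sum_{j\ge2}s^{j-1}\sup|q_j|=O(1/k)$. So for large $k$, $G'$ is a probability distribution with $G'\ge U/2$, and $G'\to U$ in total variation. The series telescopes, giving
\begin{equation}\label{eq:R}
R=(-s)^du^{*(d+1)}+H_s*Z,\qquad Z:=\sum_{j=2}^d(-s)^{j-1}(u^{*j}-q_j).
\end{equation}
The measure $Z$ lives on $[-dM,dM]$, has total variation at most $1$ for large $k$, and annihilates polynomials in $J$ of degree at most $k$. Minkowski's inequality gives $[\mu*\mu']\le[\mu']\int(1+|y|)\,d|\mu|(y)$. Therefore
\begin{equation}\label{eq:Rb}
[R]\le Cd\,(2s)^d+C[Z].
\end{equation}
Let $L=\log N$ and fix $\eta\in(0,1)$.

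\smallskip
\noindent{\bf Step 4: the case $1<\gamma\le\infty$.} Take $k=\lceil(1+\eta)\kappa_\gamma L/\log L\rceil$ and $d=\lceil2\log L\rceil$. Since $\kappa_\gamma\ge1/2$ and $\ell_2>1$, we have $(2s)^d\le1/N$.

Let $\beta=C_1L^{1/\gamma}$, with $C_1$ so large that $\int_{|t|>\beta}\{\varphi_*^2+(\varphi_*')^2\}\le N^{-2}$. For all $t$ we have $|\varphi_Z|+|\varphi_Z'|\le1+dM$. For $|t|\le\beta$, Taylor's theorem and the vanishing moments of $Z$ give
\[
|\varphi_Z(t)|+|\varphi_Z'(t)|\le(1+dM)\frac{(dM\beta)^k}{k!}=e^{-(1+o(1))k(1-1/\gamma)\log L}=N^{-(1+\eta)/2+o(1)} .
\]
By \eqref{eq:Rb}, $[R]\le N^{-(1+\eta)/2+o(1)}$. Since $s=N^{-o(1)}$, condition \eqref{eq:goal} holds. Finally $\log(1/s)\sim(1+\eta)\kappa_\gamma\ell_2L/\log L$. Let $\eta\downarrow0$.

\smallskip
\noindent{\bf Step 5: the case $\gamma=1$.} Fix $d\ge\max(2,\ell_\infty/\ell_2)$ and $\bar\ell\in(\ell_d,\ell_\infty)$. The preimage under $J$ of the closed ellipse with foci $\pm1$ and major semi-axis $\cosh\bar\ell$ is compact. So it lies in $\{|\operatorname{Im}z|\le\bar\tau\}$ for some $\bar\tau<\tau$.

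Let $h(\theta)$ be $e^{it\theta}$ or $i\theta e^{it\theta}$. Then $|h\circ J^{-1}|\le Ce^{\bar\tau|t|}$ on that ellipse. By Bernstein's bound for Chebyshev coefficients, $h=\sum_lh_lT_l(J)$ with $|h_l|\le Ce^{\bar\tau|t|-l\bar\ell}$, and the series converges uniformly on $[-dM,dM]$. Terms with $l\le k$ integrate to zero against $Z$. For $l>k$, the inequality $s^{j-1}\le e^{-k\ell_j}$ gives $|\int T_l(J)\,dZ|\le Ce^{(l-k)\ell_d}$. Summing over $l$,
\[
|\varphi_Z(t)|+|\varphi_Z'(t)|\le Ce^{\bar\tau|t|-k\bar\ell}.
\]
Since $\varphi_*(t)=e^{-\tau|t|}$ and $(2s)^d\le e^{-k\ell_\infty}$, \eqref{eq:Rb} gives $[R]\le Ce^{-k\bar\ell}=o(s)$.

Take $k=\lceil(1+\eta)L/(2\bar\ell)\rceil$. Then \eqref{eq:goal} holds, and $s=N^{-(1+\eta)\ell_2/(2\bar\ell)+o(1)}$. Let $\eta\downarrow0$ and $\bar\ell\uparrow\ell_\infty$.

\smallskip
\noindent{\bf Step 6: the standard normal null.} Let $\Delta$ be fixed, and use $s$, $G'$ and $R$ from Step~4 with $\gamma=2$. Replace the two nulls in Step~1 by $\Phi=N(0,1)$ and $\Phi*H_s$. They are at Kolmogorov distance $cs$. Now
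\[
P_0-P_0'=(a-s)\,\Phi*R,\qquad P_1-P_1'=(b-s)\,\Phi*R,\qquad P_0,P_1\ge\Phi/2 .
\]
Let $\phi$ be the normal density and $\bar M=(d+1)M$. By \eqref{eq:R}, the $\chi^2$ divergence is at most a constant times
\[
\int\frac{(\phi*R)^2}\phi=\sum_{l\ge0}\frac1{l!}\Big(\int\theta^l\,dR\Big)^2\le Ce^{\bar M^2}\Big\{(2s)^{2d}+\frac{\bar M^{2k}}{k!}\Big\}\le N^{-1-\eta+o(1)} .
\]
This is $o(1/n)$, which completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:gauss}}

We first show that there is $c>0$ such that
\begin{equation}\label{eq:sep}
\|\Phi_{\vartheta^*}*H_s-\Phi_\vartheta\|\ge c\,(|s|+|\vartheta-\vartheta^*|)
\end{equation}
for all $s\le\bar a$, $\vartheta,\vartheta^*\in\Theta$ and $G\in\mathcal K$. Suppose not. Take a sequence along which the ratio of the left side to $|s|+|\vartheta-\vartheta^*|$ tends to zero, and along which $G$, $\vartheta$, $\vartheta^*$ and $s\in[-\infty,\bar a]$ converge. We use the same letters for the limits. There are three cases.

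If $s=-\infty$, the ratio tends to $\|\Phi_{\vartheta^*}*(G-\delta_0)\|>0$, a contradiction.

If $s$ is finite and $(s,\vartheta)\ne(0,\vartheta^*)$, then $\Phi_{\vartheta^*}*H_s=\Phi_\vartheta$. So $\varphi_{H_s}(t)=e^{ix_1t-x_2t^2/2}$, where $(x_1,x_2)=\vartheta-\vartheta^*$. As $\varphi_{H_s}$ is bounded, $x_2\ge0$, and $H_s$ is a normal law or a point mass. But $H_s(\{0\})\ge1-\bar a>0$. Hence $H_s=\delta_0$ and $(s,\vartheta)=(0,\vartheta^*)$, a contradiction.

If $(s,\vartheta)=(0,\vartheta^*)$, pass to a subsequence along which $(s,\vartheta-\vartheta^*)/(|s|+|\vartheta-\vartheta^*|)$ tends to some $(x_0,x_1,x_2)\ne0$. By Fatou's lemma,
\[
x_0(\varphi_G(t)-1)=ix_1t-x_2t^2/2\qquad\text{for all }t .
\]
The left side is bounded, so $x_1=x_2=0$. Then $x_0=0$ because $G\ne\delta_0$. This contradiction proves \eqref{eq:sep}.

On $\Ev$, the choice $\lambda=\lambda^*$ shows that $\vartheta^*\in\hat\Theta$. Let $\vartheta\in\hat\Theta$, with associated $\lambda$, and put $s=a-\lambda\Delta$. By \eqref{eq:ev1} and \eqref{eq:sep},
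\[
c\,(|s|+|\vartheta-\vartheta^*|)\le4(1+\lambda)\epsilon_n\le4(1+|s|)\epsilon_n/\Delta .
\]
If $4\epsilon_n/\Delta\le c$, this gives $|\vartheta-\vartheta^*|\le4\epsilon_n/(c\Delta)$. Otherwise the claim holds because $\Theta$ is bounded. \qed

\subsection{Proof of Corollary~\ref{cor:bh}}

On $\Ev$ we have $0\le\hat s\le a\le\bar\pi$. So $(1-\bar\pi)F_0\le F_0*H_{\hat s}=Q_{\hat\lambda}$ as measures. By \eqref{eq:ev1} and \eqref{eq:ev2}, for every $y$,
\[
n^{-1}\#\{i:\theta_i=0,\ Y_i\ge y\}\le Q_{\hat\lambda}[y,\infty)+2\epsilon_n\le\hat p(y).
\]
Taking $y=\hat y$ proves the first claim.

Next, $8+12\hat\lambda\le12/\Delta$. So $\hat p(y)\le F_0[y,\infty)+\|\hat F_0-F_0\|_\infty+12\epsilon_n/\Delta$. The oracle threshold $y'$ satisfies $nF_0[y',\infty)\le q'\,\mathrm{Rej}(y')$. With the assumed lower bound on $\mathrm{Rej}(y')$, this gives $n\hat p(y')\le q\,\mathrm{Rej}(y')$. Hence $\hat y\le y'$. \qed

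\subsection{Proof of Corollary~\ref{cor:lfdr}}

Take $\alpha=1/n$ and define
\[
\hat b=1-\sup\big\{K(\{0\}):\|\hat P_1-\hat F_0*K\|\le1/\log n\big\},\qquad\hat a=\hat b\,\hat\lambda/(1+\hat\lambda).
\]
By Theorem~\ref{thm:upper} with $\gamma=\infty$, with probability tending to one,
\[
\|\hat F_0-F_0\|\le\sqrt2\,\hat s+2\epsilon_n/\Delta=o(1/\log n).
\]
Then $K=H_b$ satisfies the constraint, so $\hat b\le b$. Moreover, every $K$ that satisfies it has $\|P_1-F_0*K\|\le2/\log n$. By Lemma~\ref{lem:aux}(ii) and (iii), any sequence of such $K$ converges weakly to $H_b$. The portmanteau theorem then gives $\limsup K(\{0\})\le1-b$. Hence $\hat b\to b$ and $\hat a\to a$ in probability.

Let $P$ be the law of $Y$ and $W=1\{X\in A\}$. Then $dP_j/dP(y)=\P(W=j\mid Y=y)/\P(W=j)$, and
\[
F_0=\frac{bP_0-aP_1}\Delta,\qquad F_1=\frac{(1-a)P_1-(1-b)P_0}\Delta .
\]
For any $t$ with $P_0(t)\ne P_1(t)$ we also have
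\[
\pi^*(x)=a+\Delta\,\frac{\P(Y\le t\mid X=x)-P_0(t)}{P_1(t)-P_0(t)} .
\]
Fix an enumeration of the rationals and use the first $t$ with $|\hat P_1(t)-\hat P_0(t)|>n^{-1/4}$. With probability tending to one, this is the first rational with $P_0(t)\ne P_1(t)$.

By Stone's theorem \cite{Stone}, nearest neighbour regression with $\lceil\sqrt n\rceil$ neighbours is $L^1$ consistent for every distribution of a Euclidean predictor and a bounded response. Use it to estimate $\P(W=1\mid Y=y)$ and $\P(Y\le t\mid X=x)$. Substitute these estimates, the group proportions, $\hat P_j(t)$, $\hat a$ and $\hat b$ into the formulas above. This gives estimates of $\pi^*$ and of $f_j=dF_j/dP$ that are consistent in probability at a new observation. Finally substitute these into
\[
\mathrm{lFDR}(x,y)=\frac{(1-\pi^*(x))f_0(y)}{(1-\pi^*(x))f_0(y)+\pi^*(x)f_1(y)}
\]
and truncate to $[0,1]$, using the value $1$ if any expression is undefined. The true denominator is almost surely positive at $(X,Y)$. The continuous mapping theorem and bounded convergence complete the proof. \qed

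\end{document}
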